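\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\begin{center}
{\LARGE\bf On the Spin Path Integral\\[4pt] over Differentiable Paths}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\centerline{\bf ABSTRACT}
\begin{quotation}
We give a rigorous meaning to the spin path integral as it is usually
written, with the Berry phase and the classical Hamiltonian $H(s\vec n)$.
The known Wiener regularizations need $H((s+1)\vec n)$ instead, and we prove
that no reflection positive regularization can use a spin length below
$s+1$. We integrate over closed, continuously differentiable curves of
constant speed, weighted by their bending energy. For every $s$ there is a
stiffness for which this integral converges, as the speed grows, to the
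partition function and correlation functions of any finite Heisenberg
system, with no shift of $s$. For $SU(N)$ in the fundamental representation
the same construction is exact with the coherent state expectation value of
an arbitrary Hamiltonian. We work out spin $1/2$, spin $1$ and $SU(3)$.
\end{quotation}

\section{Introduction}

Much of the field theory of quantum magnets starts from the following
expression for the partition function of the Heisenberg model
\cite{fradkin}:
\begin{equation}
Z=\int{\cal D}\vec n\;\delta(\vec n^{\,2}-1)\,
\exp\Big(is\sum_i\oint\vec A(\vec n_i)\cdot d\vec n_i
-\int_0^\beta H(s\vec n)\,d\tau\Big).
\label{formal}
\end{equation}
Here $\vec A$ is the potential of a unit monopole, and $H(s\vec n)$ is the
Hamiltonian with each operator $\vec S_i$ replaced by $s\vec n_i$.

Cabra, Dobry, Greco and Rossini \cite{cdgr} obtained (\ref{formal}) from a
system with second class constraints by the Faddeev--Senjanovic method.
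They concluded that it holds for every $s$ with continuous trajectories,
checked it on one spin in a magnetic field, and left the extensions to
$SU(3)$ and $Osp(2,2)$ open. Their argument is formal, since no measure on
paths is constructed. Wilson and Galitski \cite{wg} later applied the same
method of evaluation to the expectation value of $S_z^2$ and found a wrong
partition function.

Several remedies are known. One can correct the semiclassical fluctuation
determinant \cite{spg}, change the function that represents the Hamiltonian
\cite{kkk}, or define the integral through dual variables \cite{bu}. For
bosons, a recent analysis of frequency cutoffs selects the Weyl symbol
\cite{urbanski}. The dependence of phase space integrals on the
discretization is discussed in \cite{lackman}.

The rigorous constructions on continuous paths are those of Daubechies and
Klauder \cite{dk} and of Bodmann, Leschke and Warzel \cite{blw}. They give
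the particle on the sphere a mass and then send it to zero. Their paths are
nowhere differentiable, and their Hamiltonian is the contravariant symbol,
in which $\vec S$ is represented by $(s+1)\vec n$ \cite{lieb}. If one keeps
$H(s\vec n)$ in these integrals, the exchange constant of a spin $1/2$ magnet
comes out nine times too small. So they do not establish (\ref{formal}).

Here we show that (\ref{formal}) is exact as it stands, for every $s$, with a
different regularization. The regulator is a positive, rotation invariant
measure with a local weight, and it does not depend on $H$. Its paths are
continuously differentiable, so the Berry phase is an ordinary line
integral. The stiffness of the paths determines the length $\kappa$ in the
correspondence $\vec S\leftrightarrow\kappa\vec n$, and every
$\kappa\in[s,s+1)$ occurs. This includes $s$, $s+\frac12$ and
$\sqrt{s(s+1)}$. We also treat the fundamental representation of $SU(N)$,
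and we prove that reflection positivity forces $\kappa\ge s+1$.

The process we use is known as kinetic Brownian motion \cite{abt}. On the
sphere it is the wormlike chain studied by Spakowitz and Wang \cite{sw}, and
continued fractions are a standard tool for such chains \cite{sw2}. Its
spectrum has been analyzed by representation theory in the regime where it
approaches Brownian motion \cite{kww,rt}. The idea of projecting on a
dominant eigenspace, and of controlling the Hamiltonian by a Dyson series,
comes from \cite{dk,blw}. To our knowledge, the new points are the use of
this process as a regulator at finite stiffness, the spectral estimates in
the monopole field, and the resulting removal of the shift in $s$.

In section 2 we define the measure and its transfer operator. Section 3
finds the dominant eigenspace of that operator. Section 4 takes the limit,
fixes the stiffness and proves the bound for reflection positive
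regulators. Examples follow in section 5, and section 6 is a summary.

\section{The constrained system of smooth paths}

We treat two families together:
\begin{center}
(a) $N=2$ and $q=2s\in\{1,2,\dots\}$;\qquad (b) $N\ge2$ and $q=1$.
\end{center}
The quantum space of one site is $V={\rm Sym}^q\,\mathbb C^N$, of dimension
$d$. The phase space is $\mathbb{CP}^{N-1}$, the set of unit vectors
$z\in\mathbb C^N$ up to a phase, and the coherent states are
$|z\rangle=z^{\otimes q}$. A closed $C^1$ curve with a closed lift $\zeta$
has the Berry factor
\begin{equation}
W=\exp\Big(q\oint\zeta^\dagger d\zeta\Big).
\end{equation}
In case (a) we put $\vec n=z^\dagger\vec\sigma z$. The lift
$\zeta=(\cos\frac\theta2,e^{i\varphi}\sin\frac\theta2)$ then gives
$W=\exp(is\oint(1-\cos\theta)d\varphi)$, which is the phase in
(\ref{formal}).

To regularize, we constrain the speed of the path and let its direction
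fluctuate. Let $\cal F$ be the set of orthonormal pairs $(z,y)$ in
$\mathbb C^N$. Its quotient $E$ by the common phase is the unit tangent
bundle of $\mathbb{CP}^{N-1}$. Both spaces carry their $U(N)$ invariant
probability measures. Define
\begin{align}
(XF)(z,y)&=\frac{d}{dt}F(z\cos t+y\sin t,\;y\cos t-z\sin t)\Big|_{t=0},\\
K&=-\frac{\Delta_y}{2N-3},\qquad L=vX-K,\qquad v>0,
\end{align}
where $\Delta_y$ is the Laplacian on the unit sphere $S^{2N-3}$ of $z^\perp$
at fixed $z$. The operator $X$ is antisymmetric and $K$ is symmetric. On
harmonics of degree $l$ in $y$ we have $K=l(l+2N-4)/(2N-3)$. Thus $K=0$ for
$l=0$, $K=1$ for $l=1$, and $K>2$ for $l\ge2$.

For $D\ge1$, consider the diffusion on $\cal F$ with generator $DL$. Since
$K$ does not act on $z$, its paths satisfy
\begin{equation}
\dot z=Dv\,y,\qquad z^\dagger\dot z=0,
\label{ode}
\end{equation}
with $y(\tau)$ continuous. The process descends to $E$. The vector fields
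$Y$ tangent to the spheres, together with the brackets $[Y,X]$ and
$[Y,[Y,X]]$, span the tangent space of $E$. By H\"ormander's theorem
\cite{hormander}, $e^{tL}$ therefore has a smooth, and hence bounded, kernel
$p_t(\xi,\xi')$ on $E$ for each $t>0$.

Let $\mathbb P^{\xi,\xi'}$ be the law of the process during a time $\beta/2$,
started at $\xi$ and conditioned to end at $\xi'$. Joining two such pieces,
we define
\begin{equation}
\mu_D=\int d\xi\,d\xi'\;p_{D\beta/2}(\xi,\xi')\,p_{D\beta/2}(\xi',\xi)\;
\mathbb P^{\xi,\xi'}\otimes\mathbb P^{\xi',\xi}.
\end{equation}
This is a finite positive measure on closed $C^1$ curves. Its marginals are
cyclic products of the kernels $p$, so the place of the cut is immaterial.
In case (a) the angle between $\dot{\vec n}$ and a parallel frame diffuses
with generator $D\partial^2$, and symbolically
\begin{equation}
d\mu_D\;\propto\;{\cal D}\vec n\;\delta(\vec n^{\,2}-1)\;
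\delta(|\dot{\vec n}|-2Dv)\;\exp\Big(-\frac v2\oint k_g^2\,d\ell\Big),
\label{symbolic}
\end{equation}
where $k_g$ is the geodesic curvature and $\ell$ the arc length. The
stiffness $v$ will stay fixed while $D\to\infty$.

Now take a finite lattice $\Lambda$ and a continuous complex function $H$ on
$(\mathbb{CP}^{N-1})^\Lambda$. For a bounded functional $\cal O$ of the paths
we set
\begin{equation}
Z_D[{\cal O}]=e^{\beta Dx|\Lambda|}\int\prod_{i\in\Lambda}d\mu_D(z_i)\,W[z_i]\;
e^{-\int_0^\beta H(z(\tau))\,d\tau}\;{\cal O}.
\label{ZD}
\end{equation}
The number $x$ is a normalization constant, independent of $H$, which is
related to $v$ in the next section.

To express (\ref{ZD}) as a trace, let ${\cal H}\subset L^2({\cal F})$ consist
of the functions with $F(e^{i\chi}z,e^{i\chi}y)=e^{-iq\chi}F(z,y)$. On
${\cal H}^{\otimes\Lambda}$ put
\begin{equation}
{\cal A}=\sum_i(L_i+x),\qquad U_t=e^{t(D{\cal A}-H)}.
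\end{equation}
Choose measurably one frame over each point of $E$. This identifies
$\cal H$ with $L^2(E)$. By the Feynman--Kac formula, the kernel of $U_t$ is
$e^{tDx|\Lambda|}\prod_ip_{Dt}$ times the conditional expectation of
$e^{-\int H}\prod_ie^{-iq\chi_i}$, where $e^{i\chi_i}$ is the phase by which
the final frame differs from the chosen one. This kernel is bounded. In
particular the Hilbert--Schmidt norm obeys
\begin{equation}
\|U_{1/D}\|_2\le e^{x|\Lambda|+\|H\|_\infty}(\sup p_1)^{|\Lambda|}
\qquad\hbox{for all }D\ge1 .
\label{HS}
\end{equation}

Along a closed path in $E$ the frame returns multiplied by some $e^{i\chi}$.
By (\ref{ode}), the closed lift $\zeta=e^{-i\chi\tau/\beta}z$ gives
$W=e^{-iq\chi}$. So the phases in the kernels for the two halves of a loop
multiply to its Berry factor. The trace of a product of two
Hilbert--Schmidt operators is the integral of the product of their kernels.
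Hence, for continuous functions $f_j$ and $0<\tau_1<\dots<\tau_m<\beta$,
\begin{equation}
Z_D\Big[\prod_jf_j(z(\tau_j))\Big]
=\Tr U_{\tau_1}f_1U_{\tau_2-\tau_1}\cdots f_mU_{\beta-\tau_m}.
\label{trace}
\end{equation}

\section{The spectrum of the transfer operator}

The operator $L$ commutes with $U(N)$. It therefore preserves the isotypic
subspaces of $\cal H$, which are finite dimensional and consist of smooth
functions. We begin with the subspace of type $V$.

For $0\le k\le q$, let $|z,y;k\rangle\in V$ be the normalized symmetrization
of $z^{\otimes(q-k)}\otimes y^{\otimes k}$, and put
$F_{k,u}(z,y)=\langle z,y;k|u\rangle$ for $u\in V$. By Frobenius reciprocity
these functions span the subspace, and by Schur orthogonality
$\langle F_{k,u'},F_{l,u}\rangle=\delta_{kl}\langle u'|u\rangle/d$. In both
cases (a) and (b) we have $KF_{k,u}=k^2F_{k,u}$. On $\sum_ka_kF_{k,u}$ the
operator $L$ acts by the real matrix
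\begin{equation}
(Ma)_k=-k^2a_k+b_{k-1}a_{k-1}-b_ka_{k+1},\qquad b_k=v\sqrt{(k+1)(q-k)}.
\label{M}
\end{equation}

It is convenient to prescribe an eigenvalue $-x$, with $0<x\le\frac12$, and
solve for $v$. Define
\begin{equation}
R_q=0,\qquad R_k=\frac{b_k^2}{(k+1)^2-x+R_{k+1}},\qquad
a_0=1,\qquad a_{k+1}=\frac{R_k}{b_k}\,a_k .
\label{cf}
\end{equation}
Substitution shows that the rows $k\ge1$ of $Ma=-xa$ hold, and that the row
$k=0$ reads $R_0=x$.

By downward induction on $k<q$, $R_k$ is strictly increasing in $v^2$ and
$R_k/v^2$ is nonincreasing. Write $B=b_0^2=qv^2$. Since $b_1^2\le2B$, we have
$0\le R_1\le4B/7$. Thus $R_0$ tends to zero with $v$ and exceeds $\frac12$ for
large $v$. The equation $R_0=x$ has a unique solution $v=v(x)$, which is
continuous in $x$. From now on $v=v(x)$.

The equation $R_0=x$ says that $B=x(1-x)+xR_1$, so $B\le\frac14+\frac27B$.
Therefore
\begin{equation}
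x(1-x)\le B\le\frac7{20}.
\label{Bbound}
\end{equation}
Multiplying $Ma=-xa$ by $a^T$ gives
\begin{equation}
\sum_{k\ge1}(k^2-x)a_k^2=x,\qquad\hbox{hence}\qquad
\sum_{k\ge1}a_k^2\le\frac{x}{1-x}.
\label{energy}
\end{equation}
In particular $\nu=\sum_k(-1)^ka_k^2$ is positive for $x<\frac12$ and
nonnegative for $x=\frac12$.

\begin{proposition}\label{spec}
Let $0<x<\frac12$ and $v=v(x)$. Then $-x$ is an eigenvalue of $L$ on $\cal H$
without Jordan blocks, and its eigenspace is
$\{\sum_ka_kF_{k,u}:u\in V\}$. Every other eigenvalue has real part less
than $-x$.
\end{proposition}

\begin{proof}
{\it Step 1: eigenvalues to the right of $-\frac12$ are real.}
We use an indefinite scalar product, as is usual for such operators
\cite{glr}. Let $P_0$ be the average over $y$, which projects on $\ker K$,
and let $(\eta F)(z,y)=F(z,-y)$. Then $\eta$ commutes with $K$ and
anticommutes with $X$, so $\eta L$ is symmetric.

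Suppose that $L\psi=\lambda\psi$, where $\psi\ne0$ lies in one isotypic
subspace and $x'=-{\rm Re}\,\lambda<\frac12$. Put
$\psi_\perp=\psi-P_0\psi$. Since
$\|\psi_\perp\|^2\le\langle\psi,K\psi\rangle=x'\|\psi\|^2$, we have $x'\ge0$
and
\begin{equation}
\|\psi_\perp\|<\|P_0\psi\|.
\label{dominant}
\end{equation}
Hence $\langle\psi,\eta\psi\rangle>0$. As
$\lambda\langle\psi,\eta\psi\rangle=\langle\psi,\eta L\psi\rangle$ is real,
$\lambda=-x'$ is real.

\medskip
{\it Step 2: the subspace of type $V$.}
Here $\eta=(-1)^k$, and $a^T\eta M=-x\,a^T\eta$. Let $a'$ be an eigenvector
of $M$ whose eigenvalue has real part above $-\frac12$. By (\ref{dominant})
we may take $a'_0=1$, and then
$|a^T\eta a'|\ge1-\|a_\perp\|\,\|a'_\perp\|>0$. So its eigenvalue is $-x$.
Moreover $a'=a$, since otherwise $a'-a$ would violate (\ref{dominant}). A
Jordan block would give $a=(M+x)a''$ for some $a''$, and hence
$\nu=a^T\eta a=0$, which is false.

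\medskip
{\it Step 3: moments of the higher levels.}
We use the standard decomposition of functions on $S^{2N-1}$
\cite{folland}. It gives $\ker K=\bigoplus_{r\ge0}{\cal H}_r$, where
${\cal H}_r$ consists of the spherical harmonics of degree $r$ in $z$ and
$r+q$ in $\bar z$. These representations are irreducible and pairwise
inequivalent, and ${\cal H}_0\simeq V$. For $e\in{\cal H}_r$, the average of
$e(z\cos t+y\sin t)$ over $y$ is $e(z)$ times the zonal function:
\begin{equation}
P_0e^{tX}e=\phi_r(t)\,e,\qquad
\phi_r(t)=\cos^qt\;\,{}_2F_1(-r,\,r+q+N-1;\,N-1;\,\sin^2t).
\label{zonal}
\end{equation}
Let $r\ge1$ and $\|e\|=1$, and put $m_2=\|Xe\|^2$ and $m_4=\|X^2e\|^2$. Then
$\phi_r=1-m_2t^2/2+m_4t^4/24-\cdots$. The hypergeometric series begins
$1-c_1\sin^2t+c_2\sin^4t$, with
\[
c_1=\frac{r(r+q+N-1)}{N-1},\qquad
\frac{2c_2}{c_1}=\frac{(r-1)(r+q+N)}{N}.
\]
Expanding $\log\phi_r$ gives
\[
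m_2=q+2c_1,\qquad m_4-3m_2^2=-2q+8c_1-12c_1\Big(c_1-\frac{2c_2}{c_1}\Big).
\]
Now $c_1-2c_2/c_1\ge(q+N)/N>1$. Also $c_1\ge(q+N)/(N-1)>q$ in both cases (a)
and (b). Therefore
\begin{equation}
m_2>3q,\qquad m_4<3m_2^2 .
\label{moments}
\end{equation}

\medskip
{\it Step 4: the other isotypic subspaces.}
Let $\psi$ be as in Step 1 and not of type $V$. By (\ref{dominant}) we can
normalize it so that $e=P_0\psi$ is a unit vector, which lies in
${\cal H}_r$ for some $r\ge1$. The function $Xe$ is real linear in $y$, so it
is odd and $KXe=Xe$. By (\ref{zonal}), $X^2e=-m_2e+e_2$ with $e_2$ even and
orthogonal to $\ker K$. By (\ref{moments}),
$\|e_2\|^2=m_4-m_2^2\le2m_2^2$.

Take the scalar product of $vX\psi=(K-x')\psi$ with $e$, and then with $Xe$.
This gives
\begin{equation}
\langle Xe,\psi\rangle=\frac{x'}v,\qquad
\langle e_2,\psi\rangle=m_2(1-\rho),\qquad
\rho:=\frac{x'(1-x')}{v^2m_2}.
\end{equation}
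We claim that $\rho>\frac13$. To prove this we may assume $\rho<1$, so that
$e_2\neq0$. The identity $\langle\psi,(K-x')\psi\rangle=0$ reads
$x'=\langle\psi_\perp,(K-x')\psi_\perp\rangle$. We have $K\ge1$ on the odd
part of $\psi_\perp$ and $K\ge2$ on its even part. The Cauchy--Schwarz
inequality then yields
\[
x'\ge(1-x')\frac{|\langle Xe,\psi\rangle|^2}{m_2}
+(2-x')\frac{|\langle e_2,\psi\rangle|^2}{2m_2^2}
=x'\rho+\frac{2-x'}2(1-\rho)^2 .
\]
Thus $1-\rho\le2x'/(2-x')<\frac23$, which proves the claim. With
(\ref{moments}) and (\ref{Bbound}) we obtain
\[
x'(1-x')>\frac{v^2m_2}3>qv^2\ge x(1-x).
\]
Both $x$ and $x'$ lie in $[0,\frac12)$, so $x'>x$.
\end{proof}

\section{Quantization and the partition function}

Fix $0<x<\frac12$. Define $J:V\to\cal H$ and $J':{\cal H}\to V$ by
\begin{equation}
Ju=\sum_ka_kF_{k,u},\qquad
\langle u'|J'F\rangle=\frac d\nu\sum_k(-1)^ka_k\langle F_{k,u'},F\rangle .
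\end{equation}
Then $J'J=1$, and $P=JJ'$ is the spectral projection of $L$ for the
eigenvalue $-x$. It is not an orthogonal projection.

A function $f$ on phase space is mapped to the operator $Q(f)=J'fJ$.
Averaging over the phase of $y$ removes the terms that are off-diagonal in
$k$, and we find
\begin{equation}
Q(f)=d\int_{\cal F}f(z)\sum_{k=0}^qw_k\,|z,y;k\rangle\langle z,y;k|,
\qquad w_k=\frac{(-1)^ka_k^2}{\nu}.
\label{Q}
\end{equation}
Covariant kernels of this form are familiar from the Stratonovich--Weyl
calculus \cite{vgb}. The Wiener regularization corresponds to
$w_k=\delta_{k0}$. Our weights also sum to one, but they alternate in sign.
On the lattice, $J$, $J'$, $P$ and $Q$ denote tensor products over the sites.

\begin{theorem}\label{limit}
Let $H,f_1,\dots,f_m$ be continuous, let $0<\tau_1<\dots<\tau_m<\beta$, and
put $\hat H=Q(H)$. As $D\to\infty$,
\begin{multline}
Z_D\Big[\prod_jf_j(z(\tau_j))\Big]\\
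=\Tr e^{-\tau_1\hat H}Q(f_1)e^{-(\tau_2-\tau_1)\hat H}\cdots
Q(f_m)e^{-(\beta-\tau_m)\hat H}+O(1/D).
\end{multline}
In particular $Z_D[1]=\Tr e^{-\beta\hat H}+O(1/D)$.
\end{theorem}

\begin{proof}
On one site, $e^{L+x}(1-P)$ is compact by (\ref{HS}). Its eigenvalues can be
computed in the isotypic subspaces, so by Proposition~\ref{spec} they all
have modulus less than one. Its spectral radius is therefore less than one.
Taking tensor products, there are $C\ge1$ and $\gamma>0$ such that, for all
$t\ge0$,
\[
\|P\|\le C,\qquad\|e^{t\cal A}\|\le C,\qquad
\|e^{t\cal A}-P\|\le Ce^{-\gamma t}.
\]

Expand $U_t$ in the Dyson series
\[
U_t=\sum_{j\ge0}(-1)^j\int_{t_0+\dots+t_j=t}
e^{t_0D\cal A}He^{t_1D\cal A}\cdots He^{t_jD\cal A}.
\]
Replace the exponentials by $P$, one at a time. The norm of the resulting
change is at most $Ce^{-\gamma Dt}$ for $j=0$, and at most
\[
\frac{(j+1)\,C^{j+1}\|H\|_\infty^j\,t^{j-1}}{(j-1)!\;\gamma D}
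\]
for $j\ge1$. The new series sums to $T_t=Je^{-t\hat H}J'$. Hence
$\|U_t-T_t\|=O(1/D)$, uniformly for $t$ in compact subsets of $(0,\infty)$.

To pass to the trace norm, write
\[
U_t-T_t=U_{1/D}\,(U_{t-2/D}-T_t)\,U_{1/D}+(U_{1/D}T_tU_{1/D}-T_t).
\]
The first term has trace norm $O(1/D)$ by (\ref{HS}). The second has rank at
most $2d^{|\Lambda|}$. Its norm is $O(1/D)$, because
$U_{1/D}=e^{\cal A}+O(1/D)$ and $e^{\cal A}T_t=T_te^{\cal A}=T_t$. Inserting
these estimates in (\ref{trace}) proves the theorem.
\end{proof}

It remains to choose the stiffness so that $Q$ turns the classical
Hamiltonian into the quantum one.

\begin{theorem}\label{main}
{\rm (a)} For every $s\in\{\frac12,1,\frac32,\dots\}$ and every
$\kappa\in[s,s+1)$ there is an $x\in(0,\frac12)$, depending only on $s$ and
$\kappa$, such that $Q(\kappa\vec n)=\vec S$. Let $H(\vec S)$ be a polynomial
of degree at most one in the spin of each site. Then the integral
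{\rm(\ref{ZD})} with the Hamiltonian $H(\kappa\vec n)$ satisfies
\begin{equation}
Z_D[1]=\Tr e^{-\beta H(\vec S)}+O(1/D).
\label{result}
\end{equation}
For $\kappa=s$ this is the formula {\rm(\ref{formal})}.

{\rm (b)} For $q=1$ and any $N\ge2$, take
\begin{equation}
x=\frac{N-1}{2N-1},\qquad v=\frac{\sqrt{N(N-1)}}{2N-1}.
\label{suN}
\end{equation}
Let $\hat H$ be any operator on $(\mathbb C^N)^{\otimes\Lambda}$, and let
$H(z)=\langle z|\hat H|z\rangle$ be its expectation value in product states.
Then $Q(H)=\hat H$, and $Z_D[1]=\Tr e^{-\beta\hat H}+O(1/D)$.
\end{theorem}

\begin{proof}
(a) By covariance $Q(\vec n)=c\,\vec S$ for some $c$. The state
$|z,y;k\rangle$ has $\vec n\cdot\vec S=s-k$. Computing
$\Tr\vec S\cdot Q(\vec n)$ from (\ref{Q}) gives
\begin{equation}
c=\frac{s-\sum_kk\,w_k}{s(s+1)}.
\label{c}
\end{equation}
Put $\delta=s(s+1)/\kappa-s$, so that $0<\delta\le1$. Then $c=1/\kappa$ is
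equivalent to the vanishing of
\begin{equation}
G_\delta(x)=\sum_k(-1)^k(k+\delta)\,a_k^2 .
\end{equation}
This function is continuous on $(0,\frac12]$. By (\ref{energy}) it tends to
$\delta>0$ as $x\to0$.

At $x=\frac12$, equations (\ref{cf}) and (\ref{Bbound}) give
$a_1^2=1/(4B)\ge\frac57$. Then (\ref{energy}) gives
\[
\sum_{k\ge2}(2k^2-1)a_k^2=1-a_1^2\le\frac27 .
\]
For $k\ge2$ we have $k+1\le\frac37(2k^2-1)$. Using $\nu\ge0$, we conclude
that
\[
G_\delta(\tfrac12)\le G_1(\tfrac12)
\le1-2\cdot\frac57+\frac37\cdot\frac27=-\frac{15}{49}<0 .
\]
So $G_\delta$ has a zero in $(0,\frac12)$. Since $Q(1)=1$ and $Q$ acts site by
site, $Q(H(\kappa\vec n))=H(\vec S)$. Theorem~\ref{limit} now gives
(\ref{result}).

(b) For $q=1$, (\ref{cf}) gives $v^2=x(1-x)$ and $a_1^2=x/(1-x)$. With
(\ref{suN}) we get $a_1^2=(N-1)/N$, so $w_0=N$ and $w_1=1-N$. The average of
$yy^\dagger$ at fixed $z$ is $(1-zz^\dagger)/(N-1)$. Therefore
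\[
Q(f)=N\int dz\,f(z)\,\big[(N+1)zz^\dagger-1\big].
\]
For an $N\times N$ matrix $O$, the invariant integrals are
\[
\int dz\,(z^\dagger Oz)\,zz^\dagger=\frac{O+\Tr O}{N(N+1)},\qquad
\int dz\,z^\dagger Oz=\frac{\Tr O}N .
\]
They give $Q(z^\dagger Oz)=O$. The statement on the lattice follows by
linearity.
\end{proof}

Part (a) covers arbitrary exchange tensors between distinct sites, external
fields and products of spins on several sites. By Theorem~\ref{limit} it
extends to correlation functions, with $\kappa\vec n_i(\tau)$ representing
$\vec S_i(\tau)$. Since $H$ may be complex, both parts also hold in real
time.

Transition amplitudes are obtained in the same way. On one site
$J'F_{0,u}=u/\nu$, so the convergence of $U_t$ gives
\begin{equation}
\langle u'|e^{-t\hat H}|u\rangle=\lim_{D\to\infty}d\,\nu\,e^{Dxt}\;
\mathbb E\Big[\langle u'|z(0)\rangle\,e^{-\int_0^tH\,d\tau}\,
\langle z(t)|u\rangle\Big].
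\end{equation}
Here $\mathbb E$ refers to the stationary process on $\cal F$, and the Berry
phase is carried by the parallel transport (\ref{ode}).

\medskip
We end this section with the reason for choosing a regulator so different
from a mass term. Consider loops $\vec n(\tau)$ on the unit sphere with
$|\tau|\le\beta/2$, and let $(\Theta F)[\vec n(\cdot)]=F[\vec n(-\,\cdot)]$.
A complex measure $\omega$, which includes the Berry factor, is called
reflection positive if $\int\overline{\Theta F}\,F\,d\omega\ge0$ for every
bounded measurable $F$ that depends only on the times $0\le\tau\le\beta/2$.
The Wiener measure on the sphere with the Berry factor has this property.

\begin{proposition}\label{nogo}
Let $\omega_\epsilon$ be reflection positive and let $\kappa>0$. Suppose
that, for $0\le m\le3$ and $-\beta/2<\tau_1<\dots<\tau_m<\beta/2$,
\[
\lim_{\epsilon\to0}\kappa^m\int n_{\alpha_1}(\tau_1)\cdots
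n_{\alpha_m}(\tau_m)\,d\omega_\epsilon=\Tr S_{\alpha_1}\cdots S_{\alpha_m}
\]
in the representation of spin $s\ge\frac12$. Then $\kappa\ge s+1$.
\end{proposition}

\begin{proof}
Fix a unit spinor $u$ and a time $0<\tau<\beta/2$. Apply reflection
positivity to the two components of
\[
F=\big(1+\vec\sigma\cdot\vec n(0)\big)
\big(s-\kappa\,\vec\sigma\cdot\vec n(\tau)\big)u .
\]
Since $(1+\vec\sigma\cdot\vec n)^2=2(1+\vec\sigma\cdot\vec n)$, the limit
$\epsilon\to0$ gives
\[
0\le{\rm Tr}_V\;u^\dagger(s-\vec\sigma\cdot\vec S)
\Big(1+\frac{\vec\sigma\cdot\vec S}\kappa\Big)(s-\vec\sigma\cdot\vec S)\,u .
\]
The operator $\vec\sigma\cdot\vec S$ has the eigenvalues $s$ and $-(s+1)$.
The projector on the second eigenspace has rank $2s$ and is rotation
invariant, so its partial trace over $V$ is $s$ times the identity. The right
side therefore equals $s(2s+1)^2\,(1-(s+1)/\kappa)$.
\end{proof}

Thus the value $\kappa=s+1$ of \cite{dk} is the smallest that any reflection
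positive scheme can reach. Our regulator escapes the bound because the
velocity is continuous at $\tau=0$ and changes sign under reflection. That
sign is the operator $\eta$, and it produces the negative weights in
(\ref{Q}).

\section{Examples}

For $s=\frac12$, equation (\ref{suN}) gives $x=\frac13$ and $v=\sqrt2/3$. Then
\begin{equation}
M=\begin{pmatrix}0&-\sqrt2/3\\ \sqrt2/3&-1\end{pmatrix},\qquad
a=\begin{pmatrix}1\\ 1/\sqrt2\end{pmatrix},\qquad (w_0,w_1)=(2,-1),
\end{equation}
and the eigenvalues of $M$ are $-\frac13$ and $-\frac23$. The kernel in
(\ref{Q}) is $(1+3\vec\sigma\cdot\vec n)/2$. One checks directly that
$Q(\vec n)=\vec\sigma$, which is the statement $\kappa=\frac12$.

For two such spins with exchange constant $g$, the classical energy is
$H=\frac g4\,\vec n_1\cdot\vec n_2$, and
\begin{equation}
\lim_{D\to\infty}Z_D[1]=3e^{-\beta g/4}+e^{3\beta g/4}.
\end{equation}
The singlet energy $-3g/4$ is reproduced, although for $g>0$ it lies below
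the minimum of $H$. With the same $H$, the Wiener regularization gives
$3e^{-\beta g/36}+e^{\beta g/12}$.

For $s=1$, the recursion (\ref{cf}) gives
\[
v^2=\frac{x(1-x)(4-x)}{4(2-x)},\qquad a_1^2=\frac{x^2}{2v^2},\qquad
a_2^2=\frac{x^2}{(4-x)^2}.
\]
The condition for $\kappa=1$ is $1-2a_1^2+3a_2^2=0$, that is,
\begin{equation}
2x^3-9x^2+14x-4=0 .
\end{equation}
This cubic is increasing, and its root lies between $\frac13$ and $\frac25$.

For any $s$, take $\kappa=s$ and $H=-s\,h\,n_z$. Then (\ref{result}) gives
\begin{equation}
\lim_{D\to\infty}Z_D[1]=\sum_{m=-s}^se^{\beta hm}.
\end{equation}
This is the value found by formal integration in \cite{cdgr}.

Finally, for $SU(3)$ we have $x=\frac25$ and $v=\sqrt6/5$. A spin $1$ is a
three level system, so the Hamiltonian $S_z^2$ of \cite{wg} can be treated on
$\mathbb{CP}^2$. In the eigenbasis of $S_z$ its expectation value is
$|z_{+1}|^2+|z_{-1}|^2$, and Theorem~\ref{main}(b) gives the correct
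partition function $1+2e^{-\beta}$.

\section{Summary}

We have constructed the spin path integral as a limit of integrals over
closed, continuously differentiable curves. With a suitable stiffness, the
Berry phase and the unshifted Hamiltonian $H(s\vec n)$ give the exact
thermodynamics of finite Heisenberg systems for every $s$. This proves the
formula that \cite{cdgr} derived formally, in a setting where the Wiener
constructions need $s+1$. No reflection positive regulator can achieve the
same. The construction also covers $SU(3)$ and all $SU(N)$ in the fundamental
representation, and so applies to any finite lattice of $N$-level systems.

Our error estimates are for fixed $\Lambda$ and $\beta$, and we have not
shown that they are uniform in the volume. For $s\ge1$ and terms that are
nonlinear in a single spin, Theorem~\ref{limit} identifies the limit on the
sphere through (\ref{Q}), but we do not claim that the coherent state
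expectation value is then the right symbol. Such terms are covered with the
expectation value on the larger phase space $\mathbb{CP}^{2s}$. The
supergroup $Osp(2,2)$ is not treated here.

\end{document}
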